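# Katzman's complete intersection criterion for arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman characterized the bipartite graphs whose edge algebras are complete intersections by a condition on pairs of chordless cycles. We prove that a pairwise criterion holds for all simple graphs, once two induced subgraphs, on six and nine vertices, are excluded. Both exclusions are necessary. We also classify all complete intersection algebras generated by quadratic monomials, squares included.

## 1. Introduction

Let $k$ be a field and let $G=(V,E)$ be a finite graph with $n$ vertices and $m$ edges. Graphs are simple, except that loops are allowed in Theorem 3 and Section 5. The edge algebra of $G$ is
$$k[G]=k[x_vx_w: vw\in E]=k[y_e:e\in E]/I_G .$$
Let $A:\mathbb Z^E\to\mathbb Z^V$ send $vw$ to $\mathbf v+\mathbf w$, and put $L_G=\ker A$. The ideal $I_G$ is generated by the binomials $y^{u^+}-y^{u^-}$ with $u\in L_G$. Its height is
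$$h(G)=\operatorname{rank}L_G=m-n+b(G), \tag{1}$$
where $b(G)$ is the number of bipartite components. We say that $G$ is **CI** if $k[G]$ is a complete intersection. A graph is CI if and only if its components are.

A **Markov basis** will mean a set $\mathcal B\subset L_G$, taken up to signs, whose binomials *minimally* generate $I_G$. We view the support of a member $u\in\mathcal B$ as a subgraph, with vertex set $V(u)$. An even cycle is identified with its alternating $\pm1$ vector. Reyes, Tatakis and Thoma [RTT] describe all Markov bases in graph-theoretic terms. For a bipartite graph, $\mathcal B$ is the set of chordless cycles.

A **corner** of $u$ is a pair of edges $e,e'$ with a common vertex such that $u_eu_{e'}<0$. The corners of an even cycle are its pairs of consecutive edges.

### Previous results

Katzman [K] proved that a bipartite graph is CI if and only if any two chordless cycles share at most one edge. Gitler, Reyes and Villarreal [GRV] identified these graphs as the bipartite ring graphs. For arbitrary simple graphs the best results I know are the following.

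* Tatakis and Thoma [TT] showed that in a connected CI graph all members of $\mathcal B$ but at most one are even cycles. They also showed that no two members have opposite signs on the same pair of edges [TT, Proposition 3.2], so no two share a corner. Their criterion [TT, Theorem 5.5] includes the restriction on the shape of the members among its conditions.
* Bermejo, García-Marco and Reyes [BGR] gave a polynomial-time recognition algorithm and a partial classification. The algorithm uses the Fischer–Shapiro test [FS], which concerns square submatrices of all sizes in a matrix of exponents.
* A structure theorem for simple CI graphs, in terms of "necklaces" and "strips", was announced in talks by Thoma and Tatakis [T]. I know of no published proof.

### New results

Let $W_5$ be the wheel consisting of a 5-cycle and a vertex adjacent to all five of its vertices. Let $M_9$ consist of a hexagon $v_0\dots v_5$, a triangle $c_0c_1c_2$, and the six edges $v_ic_{i\bmod 3}$.

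**Theorem 1.** *Let $G$ be any simple graph and $\mathcal B$ any Markov basis of $G$. Then $k[G]$ is a complete intersection if and only if*

1. *no two members of $\mathcal B$ have a common corner, and*
2. *$G$ has no induced subgraph isomorphic to $W_5$ or $M_9$.*

Nothing is assumed about the number or shape of the members. Condition 2 is automatic for triangle-free graphs. For bipartite graphs the theorem is Katzman's criterion, in the form that no two chordless cycles share two *consecutive* edges.

**Proposition 2.** *Neither $W_5$ nor $M_9$ is CI. Each has a unique Markov basis, which consists of even cycles, any two of which share at most one edge.*

Thus the two necessary conditions from [TT] quoted above are not by themselves sufficient. Theorem 1 determines exactly how the pairwise test can fail.

For the classification we need some terminology. A loop at $v$ represents $x_v^2$ and counts as an odd cycle. Formula (1) remains valid with loops.

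An **extension** of a graph either adds a pendant edge, or joins the ends of a non-loop edge by a new path of odd length at least 3. A **ring graph** will mean a graph obtained from one vertex by extensions, so it is connected and bipartite. A **loop sum** is the union of two graphs whose intersection is one vertex together with a loop at it.

A **dumbbell** consists of two odd cycles that either meet in exactly one vertex, or are disjoint and joined by a path. The *base* of either cycle is the vertex where it meets the rest of the dumbbell. The **basic graphs** are:

* **(R)** a ring graph;
* **(N)** a ring graph with two vertices of different colours identified;
* **(S)** a non-bipartite union $H\cup C$, where $H$ is a ring graph, $C$ is an even cycle, and $H\cap C$ consists of two edges from the same perfect matching of $C$, with their ends;
* **(D)** a dumbbell to which, for each of its non-loop cycles, a ring graph is glued along the two-edge path of that cycle centred at its base.

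**Theorem 3.** *A connected graph, with loops allowed, is CI if and only if it can be obtained from basic graphs by extensions and loop sums.*

This classifies all complete intersections generated by monomials of degree two. For loopless graphs, priority for a statement of this kind belongs to [T]. The contribution of Theorem 3 is the extension to squares, with a complete proof. Theorem 1 does not depend on it.

## 2. Preliminaries

We use three published facts.

* **(F1)** [OH, Lemma 3.2] The support of a member of a Markov basis is an even cycle, or two odd cycles meeting in exactly one vertex, or a connected graph containing two disjoint odd cycles. In the first two cases the nonzero entries are $\pm1$. In particular $|V(u)|\ge4$, with equality only for 4-cycles.
* **(F2)** [BGR, Corollary 3.9] A CI graph has no $K_{2,3}$ subgraph.
* **(F3)** [BGR, Theorem 4.4] A non-bipartite closed ladder is CI. Here a *ladder* consists of disjoint paths $p_1\dots p_r$ and $q_1\dots q_r$, with $r\ge2$, and the edges $p_iq_i$. A *closed ladder* has two further disjoint edges joining $\{p_1,q_1\}$ to $\{p_r,q_r\}$.

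Fix a Markov basis $\mathcal B$. It spans $L_G$, so $\delta=|\mathcal B|-h(G)$ is the dimension of its space of linear relations. The graph is CI exactly when $\delta=0$.

For a vertex $v$ of degree $d(v)$, let $\mu_v$ be the number of members through $v$. Let $\pi_v$ restrict a vector of $L_G$ to the edges at $v$. Its kernel is $L_{G-v}$, so its rank is $\rho_v=h(G)-h(G-v)$. The entries of $\pi_v(u)$ sum to zero. Hence $\rho_v\le d(v)-1$ if $v$ is not isolated, and every member through $v$ has a corner at $v$.

The next lemma collects known arguments. Part (a) is in [BGR] and [TT], and part (c) is the count used in [BGR, Theorem 3.6].

**Lemma 4.**

(a) *The members supported in an induced subgraph $H$ form a Markov basis of $H$. Induced subgraphs of CI graphs are CI.*

(b) *If $G-v$ is CI, then $\mu_v=\rho_v+\delta$. In that case the vectors $\pi_v(u)$, for the members $u$ through $v$, are linearly independent if and only if $G$ is CI.*

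(c) *If $G$ is CI and has no isolated vertices, then*
$$\sum_{u\in\mathcal B}(|V(u)|-4)+4b(G)\le 3n-2m .$$

(d) *If one of the two colour classes of an even cycle $C$ meets no chord of $C$, then $C\in\mathcal B$.*

*Proof.* (a) Set the variables of edges outside $H$ to zero. This kills both monomials of every member not supported in $H$. So the remaining members generate $I_H$, and they do so minimally. They are independent if $\mathcal B$ is.

(b) By (a), $\mu_v=|\mathcal B|-h(G-v)=\rho_v+\delta$. The $\mu_v$ vectors in question span a lattice of rank $\rho_v$.

(c) We have $\sum_u|V(u)|=\sum_v\mu_v=\sum_v\rho_v\le2m-n$. Subtract $4|\mathcal B|=4(m-n+b(G))$.

(d) The subgraph induced on $V(C)$ has only two perfect matchings, namely those of $C$. So the corresponding multidegree contains only two monomials, and they are coprime. Their difference therefore belongs, up to sign, to every binomial generating set. ∎

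## 3. Proof of Theorem 1

Condition 1 is necessary by [TT, Proposition 3.2], stated in the introduction. Both $W_5$ and $M_9$ have $2m>3n$, so condition 2 is necessary by Lemma 4(a) and (c).

Conversely, suppose that condition 1 holds and $G$ is not CI. By Lemma 4(a) we may pass to a minimal non-CI induced subgraph. So assume:

> No two members share a corner, $G$ is not CI, and every proper induced subgraph of $G$ is CI.

We prove that $G$ is $W_5$ or $M_9$. Members that are 4-cycles or 6-cycles will be called *squares* and *hexagons*.

### Step 1. Degrees and counting

By Lemma 4(b), $\mu_v>\rho_v$ for every $v$. If $\rho_v\le1$, all members through $v$ have proportional restrictions and hence the same corners at $v$. This would force $\mu_v\le\rho_v$. So $\rho_v\ge2$ and $d(v)\ge3$ for all $v$.

Next,
$$\text{any two vertices lie on a common member.} \tag{2}$$
Indeed, suppose every member through $w$ avoids $v$. Their restrictions to the edges at $w$ are dependent, by Lemma 4(b) for $G$. They are also independent, by Lemma 4(b) for $G-v$. This contradiction proves (2). In particular $G$ is connected.

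Let $v$ have minimum degree $d$. Lemma 4(c) for $G-v$ gives
$$d(n-2)\le2(m-d)\le3(n-1).$$
If $d\ge4$, then $n\le5$ and $G=K_5$. Each of its five subgraphs $K_4$ has $h=2$ and so contains at least two squares. These ten squares have 40 corners, but $K_5$ has only 30 pairs of adjacent edges. Hence $d=3$.

Let $T$ be the set of vertices of degree 3, and put
$$Z=V\setminus T,\qquad \varepsilon=\sum_v(d(v)-3)=2m-3n .$$
Then $|Z|\le\varepsilon$ and $\varepsilon\equiv n\pmod2$.

For $v\in T$ there are only three possible corners at $v$, so $2\le\rho_v<\mu_v\le3$. Thus $\delta=1$, and each of the three members through $v$ has just one corner there. Therefore
$$\text{at }v\in T\text{, the three members use precisely the three pairs of edges.} \tag{3}$$
In particular, an edge with an end in $T$ lies in exactly two members.

For $v\in T$, Lemma 4(c) applied to $G-v$ reads
$$\sum_{u:\,v\notin V(u)}(|V(u)|-4)+4b(G-v)\le3-\varepsilon. \tag{4}$$
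So $\varepsilon\le3$ and $b(G-v)=0$. Hence $G$ is not bipartite, and $|\mathcal B|=m-n+1$. By (F3), **$G$ is not a closed ladder**.

Finally, $\mu_w=\rho_w+1\le d(w)$ for every $w$, so
$$\sum_{u\in\mathcal B}(|V(u)|-4)\le2m-4(m-n+1)=n-\varepsilon-4. \tag{5}$$

### Step 2. If some member contains all of $T$, then $G=M_9$

Let $f$ be such a member. Since $|T|\ge n-\varepsilon$, inequality (5) forces $V(f)=T$ and $|Z|=\varepsilon$, and it forces every other member to be a square. All vertices of $Z$ therefore have degree 4.

By (3), $f$ is a cycle $v_0\dots v_{t-1}$. Let $v_i'$ be the third neighbour of $v_i$. Again by (3), the second member containing $v_iv_{i+1}$ is the square $v_i'v_iv_{i+1}v_{i+1}'$.

Suppose that $v_i'=v_j$ for some $i,j$. Then $v_j'=v_i$. The vertex $v_{i+1}'$ is a neighbour of $v_j$ other than $v_i$, so it is $v_{j\pm1}$. Continuing around $f$, all the $v_i'$ lie in $T$, and so $V=T$. The map $v_i\mapsto v_i'$ is an involutive automorphism of the cycle $f$ that fixes no vertex and reverses no edge. It is therefore the half-turn. Then $G$ is a closed ladder, a contradiction.

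So every $v_i'$ lies in $Z$. We have $v_{i-1}'\ne v_{i+1}'$, since otherwise two consecutive squares would share a corner at $v_i'$. Thus any three consecutive $v_i'$ are distinct. As $|Z|\le3$, the set $Z$ is a triangle and the sequence $(v_i')$ has period 3. Each vertex of $Z$ has degree 4, so $t=6$ and $G=M_9$.

### Step 3. In the remaining case, all members are squares or hexagons

From now on, assume that every member misses a vertex of $T$. By (4),
$$|V(u)|\le7-\varepsilon\qquad(u\in\mathcal B). \tag{6}$$

Certainly $n\ge5$. If $n=5$, then (5) and parity give $\varepsilon=1$. Then $T$ induces a 4-cycle, which is a member by Lemma 4(d), contrary to our assumption. So $n\ge6$. All five-vertex induced subgraphs are therefore CI, and (F2) gives
$$\text{no two vertices have three common neighbours.} \tag{7}$$

Let $\sum\lambda_uu=0$ be a nontrivial relation. **Every $\lambda_u$ is nonzero.** To see this, take $v\in T$. The relation involves a member through $v$, because $G-v$ is CI. By (3) it then involves all three members through $v$. Every member meets $T$, since $|Z|\le3$.

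Suppose a member $f$ is not a cycle. If its support contains two disjoint odd cycles, then it has at least six vertices, and each of these cycles contains a vertex of degree at least 3 in the support. By (3) these two vertices lie in $Z$. So $\varepsilon\ge2$, contradicting (6).

Hence $f$ consists of two odd cycles meeting at a vertex $w\in Z$. By (6) they are triangles $waa'$ and $wcc'$, and $\varepsilon\le2$. Every pair with one edge in $P=\{wa,wa'\}$ and one in $P'=\{wc,wc'\}$ is a corner of $f$.

*Suppose $d(w)=4$.* If a member has nonzero sum on $P$, it has the opposite sum on $P'$, and so it has one of these corners. Thus $f$ is the only member with nonzero sum on $P$. This contradicts $\lambda_f\ne0$.

*Suppose $d(w)=5$.* Let $z$ be the fifth neighbour of $w$. Now $Z=\{w\}$, so each edge at $w$ lies in exactly two members.

Another non-cycle member would also consist of two triangles at $w$, with two positive and two negative edges there. On $P\cup P'$ it would take both signs and meet both $P$ and $P'$. It would then share a corner with $f$. So all other members are cycles.

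Let $g$ be the second member containing $wa$. Its other edge at $w$ is not in $P'$, by the corner condition. That edge is not $wa'$ either, since the relation restricted to $P$ would then read $\pm\lambda_f(1,1)\pm\lambda_g(1,-1)=0$. So it is $wz$. The same argument applies to $wa'$, $wc$ and $wc'$. Thus $wz$ lies in four members, a contradiction.

Hence all members are cycles. By (6) they are squares or hexagons.

### Step 4. If some $v\in T$ lies on three squares, then $G=W_5$

By (2), $n\le7$.

*Suppose $n=6$.* A vertex of degree 4 would have at least three common neighbours with its unique non-neighbour, contrary to (7). Also $\varepsilon\le2$ by (5). So either $G$ is cubic, or it has one vertex of degree 5 and five of degree 3. The only non-bipartite cubic graph on six vertices is the triangular prism, which is a closed ladder. In the other case $G=W_5$.

*Suppose $n=7$.* Let $a_1,a_2,a_3$ be the neighbours of $v$. Write the squares through $v$ as $va_ic_la_j$, where $\{i,j,l\}=\{1,2,3\}$. By (2) the seven named vertices are distinct. Since $m=(21+\varepsilon)/2\le12$, the cycle $C=a_1c_3a_2c_1a_3c_2$ has at most three chords.

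By (7) applied to $v$ and $c_i$, no $a_ic_i$ is an edge. Each $c_i$ has degree at least 3, so after relabelling $c_1c_2$ and $c_1c_3$ are edges. By (7) applied to $a_1$ and $c_1$, neither $a_1a_2$ nor $a_1a_3$ is an edge.

If $a_2a_3\notin E$, then Lemma 4(d) shows that both $C$ and $a_1c_2c_1c_3$ are members. They share a corner at $a_1$, a contradiction.

If $a_2a_3\in E$, then $c_2c_3\notin E$, since $C$ has at most three chords. The cycle $va_2c_3c_1c_2a_3$ then has no chord meeting its colour class $\{v,c_3,c_2\}$. By Lemma 4(d) it is a fourth member through $v$, contrary to (3).

### Step 5. Some vertex of $T$ lies on three squares

Suppose instead that every vertex of $T$ lies on a hexagon. Let $s$ be the number of hexagons. Each hexagon misses a vertex of $T$, so $s\ge2$.

By (6), $\varepsilon\le1$. Thus every edge meets $T$ and lies in exactly two members. So (5) is an equality, and $|T|=n-\varepsilon=2s+4$.

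By (4), each vertex of $T$ is missed by at most one hexagon. Each hexagon misses at least $|T|-6$ vertices of $T$. Hence $s(2s-2)\le2s+4$, which gives $s=2$ and $|T|=8$. Since $|\mathcal B|=m-n+1=5+\varepsilon$, there are $3+\varepsilon$ squares.

Call an edge, or a vertex of $T$, *shared* if it lies on both hexagons. The shared edges are exactly the edges on no square. By (3):

* a shared vertex lies on one square and meets exactly one shared edge;
* any other vertex of $T$ lies on two squares, which have exactly one common edge at that vertex.

If $\varepsilon=1$, write $Z=\{w\}$ and let $j$ be the number of hexagons through $w$. If $\varepsilon=0$, put $j=0$. There are $(12-j)-8=4-j$ shared vertices. At most one shared edge meets $w$, by the corner condition, and none does unless $j=2$. The total number of ends of shared edges is even. It follows that $j\in\{0,2\}$ and that no shared edge meets $w$.

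*Suppose $\varepsilon=1$ and $j=0$.* Each of the four edges at $w$ lies on two squares, and the corners are distinct. So the four squares can be written $wa_ic_ia_{i+1}$, with $i\in\mathbb Z/4$. The $a_i$ are not shared, so the $c_i$ are the four shared vertices. Every edge outside the squares joins two of the $c_i$. By Lemma 4(d), the 8-cycle $a_0c_0a_1c_1a_2c_2a_3c_3$ is a member, a contradiction.

*In the other cases, $\varepsilon=0$ or $j=2$.* Form a graph $Q$ by deleting the shared edges. If $j=2$, each edge at $w$ lies on exactly one square, and we also split $w$ into two vertices, one for each of its two squares. Then $Q$ has exactly four vertices of degree 2. All its other vertices are unshared vertices of $T$.

Call an edge lying on two squares a *rung*. Each vertex meets at most one rung. So a square has at most two rungs, and if it has two they are opposite. Two squares meeting at a vertex of $Q$ share a rung there. Hence each component of $Q$ is an open or closed chain of squares.

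A closed chain would consist of unshared vertices of $T$ and would be a component of $G$. This is impossible, since $G$ is connected and has shared vertices. An open chain is a ladder and has four vertices of degree 2. So $Q$ is a single ladder, with paths $p_1\dots p_r$ and $q_1\dots q_r$, where $r=4+\varepsilon$.

If $\varepsilon=0$, restoring the two shared edges makes $G$ a closed ladder, a contradiction.

If $\varepsilon=1$, the two copies of $w$ lie on different squares. We may take them to be $p_1$ and one of $p_5,q_5$. By (3), the hexagon through $p_2$ contains the whole path $p_1p_2p_3p_4p_5$. So $p_5$ is not a copy of $w$, and $q_5$ is. The shared edge is then $q_1p_5$, and this hexagon is $wp_2p_3p_4p_5q_1$. Neither it nor the two squares through $p_2$ contains $q_4$. This contradicts (2).

Steps 2–5 show that $G$ is $M_9$ or $W_5$. Theorem 1 follows. ∎

## 4. Proof of Proposition 2

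Write $[e]$ for the unit vector of an edge $e$. For $W_5$, with hub $w$ and rim vertices $v_i$ ($i\in\mathbb Z/5$), take the five vectors
$$u_i=[wv_{i-1}]-[v_{i-1}v_i]+[v_iv_{i+1}]-[wv_{i+1}].$$
For $M_9$, with $i\in\mathbb Z/6$ and the indices of $c$ read modulo 3, take the seven vectors
$$u_i=(-1)^i\big([v_iv_{i+1}]+[c_ic_{i+1}]-[v_ic_i]-[v_{i+1}c_{i+1}]\big),\qquad u_*=-\sum_i(-1)^i[v_iv_{i+1}].$$
By Lemma 4(d), these cycles belong to every Markov basis. The heights are 4 and 6, so neither graph is CI. We show that the listed binomials generate $I_G$.

Each edge $e$ occurs in exactly two of the vectors, with coefficient $-1$ in some $u_i$ and $+1$ in some $u_j$. Represent $e$ by an arc $i\to j$. This defines a connected digraph $D$.

* For $W_5$, the arcs are $i\to i-1$ and $i\to i+2$.
* For $M_9$, they are $*\to i$ and $i\to i\pm1$ for even $i$, together with $i\to *$ and $i\to i+3$ for odd $i$.

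In both cases any two nodes are joined by at most one arc. So any two of the listed cycles share at most one edge.

Moreover, **$D$ has no two vertex-disjoint directed cycles**. For $W_5$, there are five nodes and every cycle needs at least three. For $M_9$, one of two disjoint cycles would avoid $*$. Such a cycle contains at least two of the three pairs $\{i,i+3\}$. The nodes outside it lie in a set $\{i,*,i+3\}$ with $i$ odd, and this set is acyclic.

The entry of $\sum\gamma_iu_i$ on the arc $i\to j$ is $\gamma_j-\gamma_i$. Since $D$ is connected, the only relation is $\sum u_i=0$, up to scalars. So the $u_i$ span $L_G\otimes\mathbb Q$. For an integral vector all differences $\gamma_j-\gamma_i$ are integers, so the $u_i$ span $L_G$ over $\mathbb Z$.

Let $J$ be the ideal generated by the listed binomials. Suppose $\alpha,\beta\in\mathbb N^E$ and $\beta-\alpha=\sum\gamma_iu_i$ with $\gamma_i\in\mathbb Z$. We prove $y^\alpha-y^\beta\in J$ by induction on $\max\gamma-\min\gamma$, using the familiar device of lowering a height function one node at a time (compare [P]).

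If $\gamma$ is constant, then $\alpha=\beta$. Otherwise the sets where $\gamma$ is maximal and minimal are disjoint, so one of them is acyclic. Exchanging $\alpha$ and $\beta$ if necessary, assume that the set $X$ of maxima is acyclic.

Choose $i\in X$ with no arc to another node of $X$. For each arc $e:i\to j$ we have $\alpha_e=\beta_e+\gamma_i-\gamma_j\ge1$. Hence $\alpha+u_i\ge0$ and $y^\alpha\equiv y^{\alpha+u_i}\pmod J$. Replacing $\alpha$ by $\alpha+u_i$ lowers $\gamma_i$ by one. Repeat with $X\setminus\{i\}$ until $X$ is exhausted. This lowers $\max\gamma-\min\gamma$ and completes the induction. Thus $J=I_G$. ∎

## 5. Proof of Theorem 3

Loops are now allowed. For $F\subseteq E$, write $\mathbb ZF$ and $\mathbb NF$ for the group and monoid generated by the corresponding columns of $A$. We use the following theorem of Fischer, Morris and Shapiro [FMS, Theorem 3.1].

**Gluing theorem.** *Suppose $I_G\ne0$. Then $G$ is CI if and only if there is a partition $E=E_1\sqcup E_2$ such that the graphs $G_1,G_2$ formed by these edge sets are CI and*
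$$\mathbb ZE_1\cap\mathbb ZE_2=\mathbb Za\quad\text{for some }0\ne a\in\mathbb NE_1\cap\mathbb NE_2 .$$

Let $\mathcal C$ be the class obtained from basic graphs by extensions and loop sums. Its bipartite members are exactly the ring graphs.

### Members of $\mathcal C$ are CI

**Lemma 5.** *Let $H_1,\dots,H_r$ ($r\ge0$) be edge-disjoint CI subgraphs of $G$ with $h(G)=1+\sum h(H_i)$. Suppose $u\in L_G$ does not take both signs on any $H_i$, and $u_e=\pm1$ for some edge $e$ outside all the $H_i$. Then $G$ is CI.*

*Proof.* The lattice $\bigoplus L_{H_i}$ is saturated in $\mathbb Z^E$. It is contained in $\{z\in L_G:z_e=0\}$ and has the same rank, so the two lattices are equal. Hence $L_G=\bigoplus L_{H_i}\oplus\mathbb Zu$.

Partition $E$ so that $u^+$ is supported in $E_1$, $u^-$ is supported in $E_2$, and each $H_i$ lies in one part. Then
$$\mathbb ZE_1\cap\mathbb ZE_2=\{A(z|_{E_1}):z\in L_G\}=\mathbb Z\,Au^+ .$$
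Since $Au^+\neq0$, each $L_{G_j}$ is the direct sum of the $L_{H_i}$ with $H_i\subseteq G_j$. So $I_{G_j}$ is a sum of complete intersection ideals in disjoint sets of variables. The gluing theorem now applies. ∎

Adding a pendant edge does not change the lattice. For the other kind of extension, apply Lemma 5 to the old graph and the new even cycle. So extensions preserve the CI property, and ring graphs are CI.

In type (N), the lattice of the ring graph is a saturated sublattice of $L_G$, of the same rank by (1). So the ideal is unchanged.

In types (S) and (D), apply Lemma 5 to the constituent ring graphs. Take $u$ to be the vector of the even cycle or of the dumbbell. The dumbbell vector has entries $\pm1$ on the cycles and $\pm2$ on the connecting path, and the two cycle edges at a base have the same sign. The rank condition follows from (1).

Finally, let $G$ be a loop sum of connected CI graphs $H_1,H_2$ at $v$, and put $t=x_v^2$. Each $k[H_i]$ is free over $k[t]$, with basis the monomials not divisible by $t$ in $k[H_i]$. Suppose $t^jM_1M_2=t^{j'}M_1'M_2'$ for such basis monomials. Then $M_i/M_i'$ involves only $x_v$ and has even degree, so it is a power of $t$. Hence $M_i=M_i'$ and $j=j'$.

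It follows that $k[G]=k[H_1]\otimes_{k[t]}k[H_2]$, so $I_G=I_{H_1}+I_{H_2}$. By (1), $h(G)=h(H_1)+h(H_2)$. Thus $G$ is CI.

### Connected CI graphs belong to $\mathcal C$

**Lemma 6.** *A ring graph can be built by extensions from any one of its edges or vertices. Hence gluing a ring graph to another graph, along a vertex or an edge, is a sequence of extensions.*

*Proof.* We induct on the construction. The assertion for vertices follows from that for edges, and only an edge added in the last step needs attention. If it is a pendant edge, start with it and build the previous graph from the attachment vertex. If it lies on a path added over an edge $e$, first build the even cycle formed by that path and $e$. Then build the previous graph from $e$. ∎

Let $G$ be connected and CI. We induct on $m$. If $h(G)=0$, then by (1) $G$ is a tree or has a unique cycle, which is odd. So $G$ has type (R) or (N).

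Otherwise take $E_1,E_2,a$ from the gluing theorem. Then $h(G)=h(G_1)+h(G_2)+1$. By induction, the components of $G_1$ and $G_2$ lie in $\mathcal C$.

Choose $u\in L_G$ with $u^+$ supported in $E_1$, $u^-$ supported in $E_2$, and $Au^+=a$. There is a nonzero $c\in L_G$ of minimal support with $\operatorname{supp}c^\pm\subseteq\operatorname{supp}u^\pm$ [S, Lemma 4.10]. Its support $U$ is a minimal graph with $h>0$. By (1), $U$ is an even cycle or a dumbbell. Put $W=V(U)$.

**Reduction to identifications along $W$.** The graph $G$ is obtained from the disjoint union of $G_1$ and $G_2$ by identifying the two copies of each common vertex. First make only the identifications at $W$, obtaining a graph $G^*$.

The lattice of $G^*$ contains $L_{G_1}\oplus L_{G_2}$ and the vector $c$, which is independent of that sum because $Ac^+\ne0$. It is also contained in $L_G$. So $h(G^*)=h(G)$, and each remaining identification preserves $h$.

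By (1), each remaining identification lowers $b$ by one. So it either joins two components, at least one of them bipartite, or identifies vertices of different colours in a bipartite component. By Lemma 6 and type (N), both operations keep all components in $\mathcal C$. It therefore suffices to show that the component $G'$ of $G^*$ containing $U$ lies in $\mathcal C$.

Call the components of $G_1$ and $G_2$ that meet $W$ *pieces*. Call the components of the supports of $c^+$ and $c^-$ *segments*. Every vertex of $W$ lies in one positive and one negative segment. So each piece meets $U$ in a nonempty union of segments of one sign, and different pieces meet only in $W$.

Let $\beta$ be the number of bipartite pieces. We have $h(G')=1+\sum h(K)$, summed over the pieces $K$. Since $|W|$ identifications were made, (1) turns this into
$$\beta=|W|+b(G')-1. \tag{8}$$

**Case 1: $U$ is an even cycle.** The segments are its $|W|$ edges.

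Suppose each piece contains just one segment. By (8), at most one piece is non-bipartite. Start with that piece, or with any piece if all are bipartite. Add the rest of $U$ by an extension, and glue on the other pieces using Lemma 6. Thus $G'\in\mathcal C$.

Otherwise there are at most $|W|-1$ pieces. By (8) there are exactly $|W|-1$, all of them bipartite, and $G'$ is not bipartite. One piece $H$ contains two segments, and every other piece contains one. By Lemma 6, $G'$ is obtained from $H\cup U$ by extensions. So $H\cup U$ is not bipartite, and it has type (S).

**Case 2: $U$ is a dumbbell.** Here $b(G')=0$, so $\beta=|W|-1$.

The segments are the loops, the two-edge paths at the bases of the non-loop cycles, and the remaining single edges. Since $U$ has $|W|+1$ edges, exactly $|W|-1$ segments are not loops. Therefore each non-loop segment lies in its own bipartite piece. The non-bipartite pieces meet $U$ only in loops.

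No piece contains two loops of $U$. Suppose that a piece of $G_1$, say, contained the loops at $v$ and $v'$. The edges of the path joining them in $U$ would lie alternately in $E_2,E_1,\dots,E_2$. The piece contains an odd walk from $v$ to $v'$, so $\mathbf v+\mathbf v'\in\mathbb ZE_1$. Hence
$$\sum_{w\in W}\mathbf w\in\mathbb ZE_1\cap\mathbb ZE_2=\mathbb Za ,$$
and all entries of $a$ are at most 1. But $u^+$ contains the loop at $v$, so $a_v\ge2$, a contradiction.

Thus $G'$ is obtained from a graph of type (D) by gluing ring graphs along edges and taking at most two loop sums with members of $\mathcal C$. By Lemma 6, $G'\in\mathcal C$. This proves Theorem 3. ∎
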